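# Kempe equivalence of colorings of graphs with a forbidden subgraph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine asymptotically how many colors are needed for all proper colorings of an $F$-free graph of maximum degree $\Delta$ to be connected by Kempe changes. For a graph $F$ containing a cycle, there are three regimes: (1) If $F$ is not 3-colorable, the threshold is $(3/5+o(1))\Delta$. (2) If $F$ has chromatic number 3, it is $(s/(2s-1)+o(1))\Delta$, where $s$ is the length of the shortest odd cycle to which $F$ has no homomorphism. (3) If $F$ is bipartite, it is $(1/2+o(1))\Delta$. For triangle-free graphs this gives $(5/9+o(1))\Delta$, the constant conjectured by De Meyer, Legrand-Duchesne, León, Planken and Tamitegama.

## 1. Introduction

Consider a proper $q$-coloring of a finite graph. For distinct colors $a$ and $b$, an *$(a,b)$-chain* is a connected component of the subgraph induced by the vertices colored $a$ or $b$. A *Kempe change* swaps the two colors on one chain. The colorings reachable from a given one by Kempe changes form its *Kempe class*, and the graph is *$q$-recolorable* if it has at most one such class. This is the ergodicity condition for the zero-temperature Wang–Swendsen–Kotecký algorithm [8].

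Las Vergnas and Meyniel [6] showed that a graph of maximum degree $\Delta$ is $q$-recolorable whenever $q>\Delta$. For connected graphs with $\Delta\ge3$, the same holds when $q=\Delta$, with the triangular prism as the only exception [2, 5]. We study what happens well below $\Delta$ when a subgraph is forbidden.

A graph is *$F$-free* if it has no subgraph, induced or not, isomorphic to $F$. Let $q_F(\Delta)$ be the least $q_0$ such that every $F$-free graph of maximum degree at most $\Delta$ is $q$-recolorable for all $q\ge q_0$.

Our first result concerns triangles. Bonamy, Kaiser and Legrand-Duchesne proposed a recoloring version of Reed's conjecture (see [4]). For triangle-free graphs, De Meyer, Legrand-Duchesne, León, Planken and Tamitegama [4, Conjecture 2] conjectured $q$-recolorability whenever
$$q\ge\left\lceil \tfrac49\cdot2+\tfrac59(\Delta+1)\right\rceil. \tag{1}$$
They proved that $5/9$ cannot be lowered, and that this is the threshold for the standard obstruction, the Kempe-frozen colorings of Section 2. We know of no published upper bound on $q_{K_3}(\Delta)$ of the form $(1-\varepsilon)\Delta$.

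**Theorem 1.1.** *As $\Delta\to\infty$, we have $q_{K_3}(\Delta)=(5/9+o(1))\Delta$.*

In [4], the parameter $\varepsilon^\star$ of a class is the supremum of those $\varepsilon$ for which, for some constant $c$, all graphs in the class are $q$-recolorable when $q\ge\lceil\varepsilon\omega+(1-\varepsilon)(\Delta+1)\rceil+c$. Here $\omega$ is the clique number. Its value for triangle-free graphs was left open. Theorem 1.1, together with [6] for bounded $\Delta$, shows that it equals $4/9$. We do not obtain the exact additive term in (1).

Our second result treats every forbidden subgraph. Write $F\to C_s$ if $F$ has a homomorphism to the cycle of length $s$, and set
$$\tau_s:=\frac{s}{2s-1}.$$

**Theorem 1.2.** *Let $F$ be a graph containing a cycle. If $F$ is bipartite, then $q_F(\Delta)=(1/2+o(1))\Delta$. Otherwise $q_F(\Delta)=(\tau_s+o(1))\Delta$, where $s\ge3$ is the least odd integer with $F\not\to C_s$.*

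Theorem 1.1 is the case $F=K_3$, where $s=5$. Forbidding any fixed larger clique gives $3/5$. If $F$ is a forest, then $F$-free graphs have bounded degeneracy and $q_F$ is bounded by [6].

The upper bounds come from a statement in which no subgraph is forbidden. An *$(m,s)$-core* consists of $m$ disjoint non-empty independent sets, each with fewer than $s$ vertices, any two of which together induce a connected subgraph.

**Theorem 1.3.** *For integers $m,s\ge2$ and $\delta>0$, there is $\eta>0$ such that the following holds for large $\Delta$. Let $G$ have maximum degree at most $\Delta$ and list chromatic number at most $\eta\Delta$. If $G$ contains no $(m,s)$-core, then $G$ is $q$-recolorable for all $q\ge(\tau_s+\delta)\Delta$.*

Our starting point is an idea of Alon, Briceño, Chandgotia, Magazinov and Spinka [1, Proposition 2.4]. Each vertex lies in $q-1$ chains, whereas each edge lies in only one. They used this count to show that, once $q$ exceeds about half the degree, a set with small boundary contains an entire chain. We use it to produce many chains of bounded size. Switching arguments within a Kempe class then show that the smallest common chains assemble into a core. List-colorings, which in [1] serve to fill in boxes, here reduce the problem to a setting where a global count suffices.

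Section 2 gives the lower bounds and deduces Theorem 1.2 from Theorem 1.3. Section 3 reduces Theorem 1.3 to a statement about extending a coloring by one vertex, which is proved in Section 4. Section 5 contains an application and some questions.

All graphs are finite and simple, all colorings are proper, and $[t]:=\{1,\dots,t\}$. We identify a chain with its vertex set. Changing the color of a single vertex, while keeping the coloring proper, is a Kempe change.

## 2. Kempe-frozen colorings

A $q$-coloring is *Kempe-frozen* if it uses all $q$ colors and any two color classes induce a connected subgraph. Kempe changes then preserve the partition into color classes. Hence a graph with a Kempe-frozen $q$-coloring and chromatic number less than $q$ is not $q$-recolorable.

We will use the following theorem of Johansson, in the form proved by Molloy [7].

**Theorem 2.1.** *For fixed $r\ge4$ and large $\Delta$, every $K_r$-free graph of maximum degree at most $\Delta$ has list chromatic number at most $200r\Delta\ln\ln\Delta/\ln\Delta$.*

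In particular, $F$-free graphs have list chromatic number $o(\Delta)$ for every fixed $F$.

We begin with the constructions. Related examples appear in [3], and sharper ones for triangle-free graphs in [4].

**Proposition 2.2.** *There are graphs with a Kempe-frozen $q$-coloring and either of the following properties:*

1. *a homomorphism to $C_s$ and maximum degree at most $(2-1/s+o(1))q$, for any fixed odd $s\ge3$ as $q\to\infty$;*
2. *girth at least $g$ and maximum degree $2(q-1)$, for any $g$ and any $q\ge2$.*

*Proof.* For the first part, take the vertex set $[q]\times\mathbb Z_s$ and join $(a,x)$ to $(b,y)$ when $a\ne b$ and $x-y=\pm1$. Color by the first coordinate. Any two color classes induce a cycle of length $2s$. Delete one uniformly random edge from each such cycle, independently. The coloring is still Kempe-frozen, and each degree is a sum of $q-1$ independent variables in $\{1,2\}$ with mean $2-1/s$. Hoeffding's inequality and a union bound give the required maximum degree.

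For the second part, take $q$ independent sets of the same large size and place a Hamilton cycle on the union of each pair. Among all such graphs, choose one of largest girth $r$, and then with the fewest $r$-cycles. Suppose that $r<g$, and let $uv$ be an edge of an $r$-cycle. Orient the Hamilton cycle containing $uv$ so that $v$ follows $u$. Choose $u'$ in the class of $v$ at distance more than $g+2$ from $u$, and let $v'$ be its successor.

Replacing $uv,u'v'$ by $uu',vv'$ gives another graph of the same kind. A cycle of length at most $r$ through a new edge must use both new edges, a path from $u$ to $v$, and a path from $u'$ to $v'$. Each of these paths has length at least $r-1$, which is impossible. We have thus destroyed an $r$-cycle and created no cycle of length at most $r$, a contradiction. ∎

Next we show that large cores contain $F$. For the triangle, this is a qualitative form of the result on frozen colorings in [4].

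**Proposition 2.3.** *Let $s\ge3$ be odd and let $F$ be a graph. If $s\ge5$, assume that $F\to C_{s-2}$. Then, for large $m$, every graph containing an $(m,s)$-core contains $F$.*

*Proof.* By the pigeonhole principle and Ramsey's theorem, we may keep arbitrarily many sets $L_i=\{x_i:x\in[t]\}$ of the core, with $t<s$, so that the following holds for some digraph $\Gamma$ on $[t]$. Whenever $i<j$, the vertices $x_i$ and $y_j$ are adjacent if and only if $(x,y)$ is an arc of $\Gamma$. Since $L_i\cup L_j$ is connected, $\Gamma$ has at least $2t-1$ arcs. A loop gives a large clique, so assume that there are no loops.

A path from $x_i$ to $x_j$ inside $L_i\cup L_j$ projects to an odd closed walk in the underlying graph of $\Gamma$. This graph therefore has a shortest odd cycle, of length $g$ say. We have $3\le g\le t<s$, so $s\ge5$ and $g\le s-2$.

Call a closed walk *mixed* if it traverses some arc forwards and some arc backwards. We claim that there is a mixed closed walk of odd length at most $s-2$. Suppose not. Then our cycle, which has no chords, is directed and spans exactly $g$ arcs. Going back and forth along one arc gives a mixed walk of length $g+2$, so $g=s-2$ and $t\le g+1$.

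Since $\Gamma$ has at least $2t-1$ arcs, we get $t=g+1$, and the remaining vertex $z$ meets at least $g+1$ arcs. Thus $z$ is adjacent to two consecutive vertices of the cycle, which forces $g=3$. Now $z$ meets at least four arcs, so it is joined in both directions to some vertex and has a second neighbor. The resulting triangle supports a mixed walk. This proves the claim.

Let $w^1,\dots,w^r$ be such a walk. Its arcs orient $C_r$ acyclically. We can therefore choose disjoint intervals $I_1,\dots,I_r$ of $|V(F)|$ indices each, with the interval at the tail of every arc preceding the interval at its head. The sets $\{w^p_i:i\in I_p\}$ span a blow-up of $C_r$. This blow-up contains $F$, because $F\to C_{s-2}\to C_r$. ∎

*Proof of Theorem 1.2, assuming Theorem 1.3.* Suppose first that $F$ is not bipartite. By the choice of $s$ and Proposition 2.3, there is an $m$ for which $F$-free graphs contain no $(m,s)$-core. Theorems 2.1 and 1.3 give the upper bound. The graphs in Proposition 2.2(1) are $F$-free and 3-colorable, which gives the lower bound.

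If $F$ is bipartite, the upper bound argument applies for every odd $s$, and $\tau_s\to1/2$. For the lower bound, use Proposition 2.2(2) with $g>|V(F)|$. These graphs are $F$-free, and for large $q$ their chromatic number is less than $q$ by Theorem 2.1. ∎

## 3. List-colorability

In this section we derive Theorem 1.3 from the following proposition. Its assumption that $D$ is not much smaller than $A$ is what allows us to count over all of $A$.

**Proposition 3.1.** *Fix integers $m,s\ge2$ and $\delta,\eta>0$, and let $\Delta$ be large. Let $G$ have maximum degree at most $\Delta$ and no $(m,s)$-core, and let $q\ge(\tau_s+\delta)\Delta$. Suppose that $A,D\subset V(G)$ are disjoint, $D\ne\emptyset$ and $|D|\ge\eta|A|$. Then every Kempe class of $q$-colorings of $G[A]$ contains a coloring in which some vertex of $D$ has no neighbor in $A$ of some color.*

*Proof of Theorem 1.3.* We may assume that $\delta\le1$. Put $\eta:=\delta/10$ and $p:=\lfloor\delta\Delta/4\rfloor$, so that $\eta\Delta\le p/2$ for large $\Delta$. Split the colors into palettes $Q_0,Q_1,Q_2$ with $|Q_1|=|Q_2|=p$. Then $|Q_0|\ge(\tau_s+\delta/2)\Delta$.

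For $D\subset V(G)$, let $U(D)$ consist of the vertices outside $D$ with fewer than $p/2$ neighbors in $D$. Let $A(D):=V(G)\setminus(D\cup U(D))$. Counting the edges between $A(D)$ and $D$ gives
$$|D|\ge\eta|A(D)|. \tag{2}$$
Call a coloring *$D$-tidy* if it colors $D$ from $Q_1\cup Q_2$, colors $A(D)$ from $Q_0$, and colors all of $U(D)$ from just one of $Q_1,Q_2$.

Suppose that $i\in\{1,2\}$ and the colors of $Q_i$ appear only on $D$. Then we can *move $U(D)$ to $Q_i$*, as follows. Give each $u\in U(D)$ the list of colors of $Q_i$ absent from its neighbors in $D$. These lists have more than $p/2$ colors, so $G[U(D)]$ has a list-coloring. Assign its colors one vertex at a time. All intermediate colorings are proper.

Given any $q$-coloring of $G$, let $D$ be the set of vertices colored from $Q_1\cup Q_2$, and move $U(D)$ to $Q_1$. The result is $D$-tidy.

Now take a $D$-tidy coloring with $D\ne\emptyset$ in which, say, $U(D)$ uses $Q_1$. The chains with both colors in $Q_0$ are exactly the chains of the induced coloring of $G[A(D)]$. By (2) and Proposition 3.1, applied with $\delta/2$, some Kempe changes allow us to give a vertex $v\in D$ a color from $Q_0$. Put $D':=D\setminus\{v\}$ and move $U(D')$ to $Q_2$. Since $A(D')\subset A(D)\cup\{v\}$, the result is $D'$-tidy.

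Repeating this, we reach an $\emptyset$-tidy coloring, which uses no color of $Q_0$. Fix in advance a coloring of $G$ from $Q_0$; one exists since $|Q_0|\ge\eta\Delta$. We can now reach it one vertex at a time. Hence all $q$-colorings lie in the same Kempe class. ∎

## 4. Bi-color components

This section proves Proposition 3.1. Suppose that it fails along a sequence of examples with $\Delta\to\infty$. In each example, write $H:=G[A]$ and let $\mathcal C$ be a Kempe class such that, in every $\varphi\in\mathcal C$, every vertex of $D$ sees all $q$ colors. In particular, $\Delta/2\le q\le\Delta$.

From now on, colorings belong to $\mathcal C$, and chains and neighbors are taken in $H$ unless we say otherwise. Set
$$N:=|\mathcal C|\,|A|.$$
Asymptotic notation refers to our sequence, and we pass to subsequences freely. Constants may depend on the sequence but not on the term.

Let $\ell_\varphi(v)$ be the number of colors appearing neither on $v$ nor on its neighbors. A Kempe change alters $\ell_\varphi(v)$ by at most 2. A *chain triple* is a triple $(\varphi,\{a,b\},T)$ in which $T$ is an $(a,b)$-chain of $\varphi$. It is *$\lambda$-tight* if $\ell_\varphi\le\lambda$ on $T$.

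### 4.1. Small chains

**Proposition 4.1.** *Along a subsequence, there is $\lambda=o(q)$ for which $\Omega(Nq)$ chain triples are $\lambda$-tight and have $|T|\le2s-1$.*

*Proof.* Fix $\varphi$, a vertex $v\in D$ and a color $a$. The neighbors of $v$ in $A$ with color $a$ form an independent set. If all of them had $\ell_\varphi>0$, we could recolor them all, and $v$ would no longer see $a$. So $v$ has at least $q$ neighbors with $\ell_\varphi=0$. It follows that at least $q|D|/\Delta\ge\eta|A|/2$ vertices have $\ell_\varphi=0$.

Let $X:=\ell_\varphi(v)/q$ for a uniformly random $(\varphi,v)\in\mathcal C\times A$. Pass to a subsequence along which the law of $X$ converges to some $\nu$. By a diagonal argument, choose $\varepsilon\to0$ so slowly that $\mathbb P(X\le\varepsilon)\to\nu(\{0\})$. Then
$$\lim_{\theta\downarrow0}\ \limsup\ \mathbb P(\varepsilon<X\le\theta)=0. \tag{3}$$
Let $W_\varphi:=\{v:\ell_\varphi(v)\le\varepsilon q\}$, so that $|W_\varphi|\ge\eta|A|/2$.

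We now apply the count of [1] to the chains of $\varphi$ restricted to $H[W_\varphi]$, over all pairs of colors. Each vertex lies in $q-1$ of them and each edge in exactly one. A chain with $t$ vertices has at least $t-1$ edges, and $t-1\ge t/(2\tau_s)$ when $t\ge2s$. If $k_\varphi$ of these chains have at most $2s-1$ vertices, then
$$\frac{\Delta|W_\varphi|}{2}\ \ge\ \frac{(q-1)|W_\varphi|}{2\tau_s}-k_\varphi.$$
Hence $k_\varphi\ge\delta\Delta|W_\varphi|/2$ for large $\Delta$. Summing over $\varphi$, we obtain $\Omega(Nq)$ triples $(\varphi,\{a,b\},T)$ in which $T$ is a chain of $H[W_\varphi]$ with at most $2s-1$ vertices.

It remains to turn these into chains of $H$. For such a triple, let $\partial$ be the set of neighbors of $T$ outside $T$ that are colored $a$ or $b$. Then $\partial\cap W_\varphi=\emptyset$. A triple together with a vertex of $\partial$ is determined by $\varphi$ and a directed edge from $T$ to that vertex. Consequently, at most $N\Delta/M_1$ triples have $|\partial|>M_1$. Likewise, at most $N\Delta\,\mathbb P(\varepsilon<X\le\theta)$ triples have a vertex of $\partial$ with $\ell_\varphi\le\theta q$.

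By (3), we can fix constants $M_1$, $\theta>0$ and $j\le M_1$ such that $\Omega(Nq)$ triples have $|\partial|=j$ and $\ell_\varphi>\theta q$ on $\partial$. Recolor the vertices of $\partial$ in turn with colors other than $a$ and $b$. This can be done in at least $(\theta q/2)^j$ ways, and each yields an $(\varepsilon q+2M_1)$-tight chain triple with the same $T$.

A given output arises in at most $(4s\Delta)^j$ ways, since it suffices to specify $j$ neighbors of $T$ and their former colors. Hence there are $\Omega(Nq)$ distinct outputs. ∎

Let $h$ be the least integer such that, along some subsequence and for some $\lambda=o(q)$, there are $\Omega(Nq)$ triples that are $\lambda$-tight and have $|T|=h$. Pass to this subsequence and fix $\lambda$.

A triple with $T=\{v\}$ corresponds to a color counted by $\ell_\varphi(v)$, so at most $N\lambda=o(Nq)$ such triples are $\lambda$-tight. Thus $2\le h\le2s-1$. By minimality,
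$$\text{only } o(Nq) \text{ chain triples are } (\lambda+10)\text{-tight and have } |T|<h. \tag{4}$$
We will contradict (4).

### 4.2. Replacing part of a chain

We first show that a small part of a typical chain can be replaced in many ways while the rest is kept fixed. The next proposition selects that part.

Let $T$ be a connected bipartite graph on $h\ge2$ vertices. Suppose that each vertex $x$ is assigned a set $K(x)\ni x$ contained in its own side. Obtain $T_x$ from $T$ by deleting $K(x)$ and making $K(y)$ a clique for every $y$ on the side opposite to $x$.

**Proposition 4.2.** *There is a vertex $x$ such that $|K(x)|\le h/2$ and $T_x$ is connected.*

*Proof.* A vertex $x$ on a smaller side has $|K(x)|\le h/2$. If $T_x$ is connected, we are done. Otherwise it has a component with at most $h/2$ vertices. Among all vertices $x$ and all components $\Pi$ of $T_x$, choose a pair minimizing $|\Pi|$. Then $|\Pi|\le h/2$.

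Some $y\in\Pi$ is adjacent in $T$ to $K(x)$, and so lies on the side opposite to $x$. Hence $K(y)\subset\Pi$ and $|K(y)|\le h/2$. The set $K(x)$ is a clique in $T_y$, and every component of $T-K(x)$ outside $\Pi$ has an edge to $K(x)$. Therefore $V(T)\setminus\Pi$ lies in one component of $T_y$. Any other component would be contained in $\Pi\setminus K(y)$, contrary to the choice of $\Pi$. So $y$ is the required vertex. ∎

We now define the sets $K(x)$ for our chains. Fix $c_0>0$ such that at least $c_0Nq$ chain triples are $\lambda$-tight with $|T|=h$. Call a color $d\ne\varphi(x)$ *short at $x$* if the $(\varphi(x),d)$-chain through $x$ has at most $h$ vertices.

Discard every triple in which some $x\in T$ has fewer than $c_0q/2$ short colors. Such a triple is determined by $\varphi$, $x$ and one of these colors, so at least $c_0Nq/2$ triples remain.

Take a remaining triple $(\varphi,\{a,b\},T)$ and $x\in T$. From the colors short at $x$, remove $a$, $b$, and every color that appears more than $M_2$ times among the neighbors of some vertex of $T$. At most $2+h\Delta/M_2$ colors are removed, so at least $c_0q/4$ remain if $M_2$ is a large constant.

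Put $\gamma:=c_02^{-h-2}$. By the pigeonhole principle, there are a set $K(x)\subset T$ and a set $\Lambda(x)$ of at least $\gamma q$ remaining colors with the following property:

> For every $d\in\Lambda(x)$, the $(\varphi(x),d)$-chain through $x$ meets $T$ exactly in $K(x)$.

Note that $x\in K(x)$ and that $K(x)$ lies on the side of $x$.

Two vertices of the same color $b$ are *linked* if, for at least $\gamma q/2$ colors $d$, they lie in a common $(b,d)$-chain with at most $h$ vertices. In any coloring, each vertex is linked to at most $2h/\gamma$ others.

A *socket* is a tuple $\sigma=(\varphi,a,b,S)$, where $a\ne b$ are colors and $S$ is a non-empty set of at most $h$ vertices colored $a$ or $b$, such that:

- every vertex of $S$ has at most $2h$ neighbors colored $a$ or $b$;
- $S$ is connected when both adjacent pairs and linked pairs are regarded as edges.

There are $O(Nq)$ sockets. Indeed, once $\varphi$, one vertex of $S$ and the second color are chosen, $S$ can be explored in a bounded number of steps with boundedly many choices at each.

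A *plug of color $d\notin\{a,b\}$* for $\sigma$ is a non-empty set $K\subset\varphi^{-1}(d)$ such that:

- $|K|\le h/2$, and $\ell_\varphi\le\lambda+2$ on $K$;
- every vertex of $S$ has at most $M_2+h$ neighbors of color $d$;
- $K$ is contained in an $(a,d)$-chain $Z$ with $|Z|\le h$ and $Z\cap S=\emptyset$;
- after $Z$ is swapped, $S\cup K$ is an $(a,b)$-chain with $h$ vertices.

To *insert* $K$ is to swap $Z$ and then swap $S\cup K$. This involves only the colors $a,b,d$ and recolors at most $2h$ vertices. We record three consequences of the definitions.

**(P1)** After the insertion, the class of color $b$ is $C_\sigma\cup K$, where
$$C_\sigma:=(\varphi^{-1}(b)\setminus S)\cup(S\cap\varphi^{-1}(a))$$
depends only on the socket. In particular, no plug for $\sigma$ has a neighbor in $C_\sigma$.

**(P2)** Every vertex of $K$ has a neighbor in $S\cap\varphi^{-1}(b)$.

**(P3)** Given the coloring after the insertion, the colors $a,b,d$ and one vertex of $S\cup K$, there are $O(1)$ possibilities for $(\varphi,S,K)$. Indeed, the vertex determines the chain $S\cup K$. We swap it back and choose its subset $K$, which determines $Z$.

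**Proposition 4.3.** *There is a constant $c_1>0$ such that $\Omega(Nq)$ sockets have plugs of at least $c_1q$ different colors.*

*Proof.* Take a remaining triple $(\varphi,\{a,b\},T)$. Choose $x$ by Proposition 4.2, and name the colors so that $\varphi(x)=a$. Put $K:=K(x)$ and $S:=T\setminus K$. For $d\in\Lambda(x)$, let $Z$ be the $(a,d)$-chain through $x$, and let $\varphi'$ be obtained by swapping it.

We claim that $(\varphi',a,b,S)$ is a socket. Under $\varphi'$, all neighbors of $S$ colored $a$ or $b$ lie in $T\cup Z$, which gives the first condition. If $y\in T$ has color $b$, then the swap does not affect the $(b,d')$-chain through $y$ for any $d'\in\Lambda(y)\setminus\{d\}$. So the vertices of $K(y)$ are pairwise linked under $\varphi'$. The second condition now follows from the connectivity of $T_x$.

Moreover, $K$ is a plug of color $d$ for this socket, since swapping $Z$ again restores $\varphi$ and the chain $T$. The socket and the plug together determine $(\varphi,T,d)$. We therefore obtain $\Omega(Nq^2)$ distinct socket–plug pairs.

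A socket has only $O(1)$ plugs of a given color $d$. Indeed, by (P2) such a plug contains one of the at most $h(M_2+h)$ neighbors of $S$ with color $d$, and this vertex determines $Z$. As there are $O(Nq)$ sockets and $q$ colors, the proposition follows. ∎

Call the sockets in Proposition 4.3 *rich*. For each rich socket $\sigma$ and each color $d$ in which it has a plug, fix one such plug $K_d(\sigma)$.

### 4.3. Finding a core

We next show that two plugs for the same socket are usually adjacent in a strong sense.

**Proposition 4.4.** *There are only $o(Nq^3)$ triples $(\sigma,d,d')$, with $\sigma$ rich and $d\ne d'$ colors of its plugs, such that some $v\in K_d(\sigma)$ has no neighbor in $K_{d'}(\sigma)$.*

*Proof.* Write $\sigma=(\varphi,a,b,S)$, and let $\psi$ be obtained by inserting $K_{d'}(\sigma)$. The vertex $v$ still has color $d$, and by (P1) it has no neighbor of color $b$. Since $\ell_\psi(v)\le\lambda+6$, there are at most $N(\lambda+6)=o(Nq)$ possibilities for $(\psi,v,b)$.

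Given $(\psi,v,b)$, choose $a$ and $d'$ in at most $q^2$ ways. Under $\varphi$, the vertex $v$ lies in an $(a,d)$-chain with at most $h$ vertices. It therefore has at most $3h$ neighbors of color $a$ under $\psi$. By (P2), one of them lies in $S$. We recover $\sigma$ in $O(1)$ ways by (P3), and $d=\psi(v)$. ∎

*Proof of Proposition 3.1.* For a rich socket, call an ordered pair $(d,d')$ of colors of its plugs *bad* if one of the following holds:

- $d=d'$;
- some vertex of $K_d$ has no neighbor in $K_{d'}$;
- some vertex of $K_d$ has more than $M_3$ neighbors of color $d'$.

At most $qh\Delta/M_3$ pairs are of the third kind. Choose the constant $M_3$ large and apply Proposition 4.4. After discarding $o(Nq)$ rich sockets, each remaining one has at most $c_1^2q^2/(2m^2)$ bad pairs. At least half of the $m$-tuples $(d_1,\dots,d_m)$ of its plug colors then contain no bad pair. This gives $\Omega(Nq^{m+1})$ choices of a socket $\sigma=(\varphi,a,b,S)$ together with such a tuple.

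For each choice, select a component $R$ of
$$H[K_{d_1}(\sigma)\cup\dots\cup K_{d_m}(\sigma)].$$
Call $(\varphi,d_1,\dots,d_m,R)$ a *frame*, and say that $\sigma$ *supports* it. Put $L_i:=R\cap\varphi^{-1}(d_i)$. Since no pair is bad, every vertex of $L_i$ has a neighbor in $L_j$ for each $j\ne i$. Thus the $L_i$ are non-empty independent sets, and $|L_i|\le h/2<s$.

There are $O(Nq^{m-1})$ frames. To see this, choose $\varphi$, a vertex of $L_1$ and the colors $d_2,\dots,d_m$. There are then $O(1)$ choices for $R$, because it is connected, has bounded size, and each of its vertices has at most $M_3$ neighbors of each color $d_i$.

Also, a frame has $O(1)$ supporting sockets with given colors $a,b$. Indeed, a vertex of $L_1$ determines the chain $Z$ of the plug $K_{d_1}(\sigma)$, and after $Z$ is swapped, it determines the chain $S\cup K_{d_1}(\sigma)$.

It follows that $\Omega(Nq^{m-1})$ frames have $\Omega(q^2)$ supporting sockets each. Only $O(q)$ of these sockets use any given color. So each such frame has $\Omega(q^4)$ ordered pairs of supporting sockets
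$$\sigma=(\varphi,a,b,S),\qquad\sigma'=(\varphi,a',b',S'),\qquad\{a,b\}\cap\{a',b'\}=\emptyset.$$
In total, there are $\Omega(Nq^{m+3})$ choices of a frame and such a pair.

Fix one of these choices. As $G$ has no $(m,s)$-core, $H[L_i\cup L_j]$ is disconnected for some $i\ne j$. Let $T'$ be one of its components. Then $T'$ meets both $L_i$ and $L_j$, and $|T'|<h$.

Insert $K_{d_i}(\sigma)$ into $\sigma$ and $K_{d_j}(\sigma')$ into $\sigma'$. The two insertions involve disjoint sets of colors, so they do not interfere. In the resulting coloring $\psi$, the classes of $b$ and $b'$ are
$$C_\sigma\cup K_{d_i}(\sigma)\qquad\text{and}\qquad C_{\sigma'}\cup K_{d_j}(\sigma').$$

Let $v\in L_i$. Since both sockets support the frame, $v$ belongs to both $K_{d_i}(\sigma)$ and $K_{d_i}(\sigma')$. The first fact gives $\psi(v)=b$. The second implies, by (P1), that $v$ has no neighbor in $C_{\sigma'}$. Its neighbors in $K_{d_j}(\sigma')$ lie in the component $R$, and hence in $L_j$.

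Thus all neighbors of $L_i$ with color $b'$ lie in $L_j$. By symmetry, all neighbors of $L_j$ with color $b$ lie in $L_i$. Therefore $(\psi,\{b,b'\},T')$ is a chain triple. It is $(\lambda+10)$-tight, since we performed four Kempe changes.

Finally, we bound the number of choices leading to a given triple. Specify the order of $b,b'$, the indices $i,j$ and the colors $a,a',d_1,\dots,d_m$, in $O(q^{m+2})$ ways. The set $T'$ contains a vertex of each inserted plug, so two applications of (P3) recover $\varphi,S,S'$ in $O(1)$ ways. Starting from a vertex of $T'$, we recover $R$ in $O(1)$ ways as before.

We have found $\Omega(Nq^{m+3}/q^{m+2})=\Omega(Nq)$ chain triples that are $(\lambda+10)$-tight and have fewer than $h$ vertices. This contradicts (4). ∎

## 5. Discussion

### 5.1. Tori

For $n\ge3$, two vertices of the discrete torus $\mathbb Z_n^d$ have at most two common neighbors. Applying Theorem 1.2 with $F=K_{2,3}$ shows that the torus and all its subgraphs are $q$-recolorable for $q\ge(1+o(1))d$, uniformly in $n$. In particular, the zero-temperature Wang–Swendsen–Kotecký algorithm is ergodic in this range even when $n$ is odd. The general degree bound of [2] requires $q\ge2d$.

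To first order, this matches the value $d+2$ at which, by [1], frozen colorings of $\mathbb Z^d$ disappear. Our result imposes no boundary conditions, so it does not address the question in [1] about Kempe moves inside a box with a fixed exterior.

### 5.2. The error term

The passage to subsequences in Section 4 gives no explicit bound on the $o(\Delta)$ term. The reduction in Section 3 also sets aside two palettes, each at least as large as the list chromatic number. Proving (1) exactly would require avoiding both losses.

**Question 5.1.** Is $q_{K_3}(\Delta)=5\Delta/9+O(1)$? Does (1) suffice for every $\Delta$?

### 5.3. The number of Kempe changes

Our counts range over an entire Kempe class, and they give no useful bound on its diameter.

**Question 5.2.** Fix $F$, $\delta>0$ and a large $\Delta$, and let $q$ exceed the threshold of Theorem 1.2 by $\delta\Delta$. Are any two $q$-colorings of an $n$-vertex $F$-free graph of maximum degree at most $\Delta$ joined by a number of Kempe changes polynomial in $n$?
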